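# A direct proof of the local criterion for weak fibrations of stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi proved that a morphism of topological stacks which is locally a weak (trivial) Hurewicz fibration is a weak (trivial) Serre fibration. His proof uses classifying spaces of stacks and Dold's local-to-global theorems. We prove both the trivial and the non-trivial form using only cutoff functions and gluing over open sets. The proof needs no atlas, so it applies to arbitrary stacks. It also shows that being a weak Serre fibration is itself a local property.

## 1. Introduction

### Definitions

We follow [N2], with the numbering of its arXiv version. Spaces are compactly generated Hausdorff. Stacks are stacks in groupoids on the category of spaces, for the topology of open covers. We write $I=[0,1]$.

Let $p:\mathcal X\to\mathcal Y$ be a morphism of stacks and $\iota:A\to B$ a map of spaces. A *lifting problem* consists of morphisms $f:A\to\mathcal X$ and $g:B\to\mathcal Y$ and a 2-isomorphism $\alpha:pf\Rightarrow g\iota$. A *weak solution* consists of $k:B\to\mathcal X$, a 2-isomorphism $\beta:pk\Rightarrow g$, and a fiberwise homotopy from $f$ to $k\iota$ compatible with $\alpha$ and $\beta$ (spelled out in §2). If every lifting problem has a weak solution, then $\iota$ has the *weak left lifting property* (WLLP) with respect to $p$.

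The morphism $p$ is called:

- a *weak Hurewicz fibration* if $V\times\{0\}\to V\times I$ has the WLLP for all spaces $V$;
- a *weak Serre fibration* if this holds for all finite CW complexes $V$;
- a *weak trivial Hurewicz fibration* if every cofibration has the WLLP;
- a *weak trivial Serre fibration* if every inclusion of a subcomplex in a CW complex, possibly infinite, has the WLLP.

As in [N2, Theorem 3.19], we do not assume that $p$ is representable. It has a property *locally* if its base change $p'$ along some epimorphism $\mathcal Y'\to\mathcal Y$ has that property.

### Previous results

**Theorem** (Noohi [N2, Theorems 1.1 and 3.19]). *A morphism of topological stacks that is locally a weak (trivial) Hurewicz fibration is a weak (trivial) Serre fibration.*

Noohi's proof is the only one for stacks that I know of. It has three ingredients.

1. Every topological stack has a locally shrinkable atlas, built from the Haefliger–Milnor classifying space of a presenting groupoid [N1, Theorem 6.3].
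2. Composition and cancellation lemmas for weak lifting properties, applied to this atlas, reduce the problem to maps of spaces.
3. Three theorems of Dold [D] settle that case. The weak covering homotopy property is local for numerable covers. Shrinkability is local in the same sense. A weak fibration that is a homotopy equivalence is shrinkable.

For spaces, see also tom Dieck [tD]. Ronan [R, §4] gives a recent short account of Dold's method for strict fibrations of spaces. There one constructs local solutions, proves that they are unique up to relative homotopy, and patches them.

### What is new

We use none of the three ingredients, and we prove stronger statements.

**Theorem A.** *Let $p:\mathcal X\to\mathcal Y$ be any morphism of stacks, and let $A$ be a closed subspace of a paracompact space $B$. The inclusion $A\to B$ has the WLLP with respect to $p$ in each of the following cases:*

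*(a) $p$ is locally a weak Hurewicz fibration, and $A$ is a strong deformation retract of $B$;*

*(b) $p$ is locally a weak trivial Hurewicz fibration.*

CW complexes are paracompact [M]. Noohi's theorem therefore follows by applying (a) to $V\times\{0\}\subset V\times I$ and (b) to CW pairs.

**Theorem B.** *Any morphism of stacks that is locally a weak Serre fibration is a weak Serre fibration.*

The idea is to keep a globally defined lift at all times and to move the map that it lifts. One small move is given by a three-line formula (Lemma 1), and every homotopy is a succession of small moves (Lemma 2). Both parts of Theorem A follow from Lemma 2. We never glue along closed sets, and we need no uniqueness statement for local homotopy lifts.

Apart from the stack axiom, the proof of Theorem A uses only elementary general topology: Urysohn's lemma, the tube and Lebesgue number lemmas, and partitions of unity. We also use that open subspaces, closed subspaces and products with $I$ of spaces are spaces, and that the last two operations preserve paracompactness.

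The individual devices are classical. Advancing by partial sums of a partition of unity comes from the uniformization theorem [H, D]. Substituting a cutoff function for the time parameter is used in [D] and in Gromov's theory of flexible sheaves [G, §2.2]. Pausing homotopies so that they glue over open sets is used in [N2, Lemma 2.6] and [BBP, §3]. The latter also records the mapping cylinder form of weak lifting. The contribution here is the short direct argument assembled from these devices.

## 2. Lifts

Let $q:\mathcal E\to B$ be a morphism from a stack to a space. A *lift* of a map $h:T\to B$ is a morphism $x:T\to\mathcal E$ with $qx=h$. Since $B$ is a space, this is an equality of continuous maps, and it can be checked pointwise. We write $\cong$ for 2-isomorphism. For a map $H$ defined on $T\times I$, we write $H_s$ for its restriction to $T\times\{s\}$.

Two lifts $x,x'$ of $h$ are *vertically homotopic*, written $x\sim x'$, if the constant homotopy $h\circ\mathrm{pr}:T\times I\to B$ has a lift $H$ with $x\cong H_0$ and $H_1\cong x'$. This relation is symmetric.

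Call an open set $G\subset B$ **good** if, for every space $V$, every homotopy $h:V\times I\to G$ and every lift $x$ of $h_0$, there is a lift $K$ of $h$ with $x\sim K_0$.

**Translation of a lifting problem.** Given $(f,g,\alpha)$ as in §1, take $\mathcal E=B\times_{\mathcal Y}\mathcal X$. By the definition of the fiber product, a lift of $h$ is a pair $(k,\beta:pk\Rightarrow gh)$.

A vertical homotopy from $(k,\beta)$ to $(k',\beta')$ is then a pair $(H,\gamma:pH\Rightarrow gh\,\mathrm{pr})$ with isomorphisms $\epsilon_0:k\Rightarrow H_0$ and $\epsilon_1:H_1\Rightarrow k'$ satisfying
$$\gamma_0\circ p\epsilon_0=\beta,\qquad \beta'\circ p\epsilon_1=\gamma_1 .$$
On setting $\psi=\gamma^{-1}\circ(\beta\,\mathrm{pr})$, this becomes exactly a fiberwise homotopy $(H,\epsilon_0,\epsilon_1,\psi)$ relative to $\beta'^{-1}\circ\beta$ in the sense of [N2, Definition 2.5].

Thus $(f,\alpha)$ is a lift $x$ of $\iota$, and *a weak solution is a lift of $\mathrm{id}_B$ whose restriction to $A$ is vertically homotopic to $x$.*

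If $\mathcal Y'\to\mathcal Y$ is an epimorphism, then by definition $B$ is covered by open sets $G$ on which $g$ factors through $\mathcal Y'$, up to 2-isomorphism. For maps into such a $G$, lifts to $\mathcal E$ are the same as lifts through the base change $p'$. Every weak lifting property of $p'$ is therefore available over $G$. In particular, $G$ is good if $p'$ is a weak Hurewicz fibration.

## 3. Moving a lift

In this section $q:\mathcal E\to B$ is any morphism from a stack to a space. The *support* of a homotopy $h:T\times I\to B$, written $\operatorname{supp}h$, is the closure of the set of $z\in T$ for which the path $h(z,-)$ is not constant. For real $t$, put $[t]=\max(0,\min(t,1))$.

**Lemma 1.** *Let $T$ be normal, and let $h:T\times I\to B$ be a homotopy such that $h(\operatorname{supp}h\times I)$ lies in a good open set $G$. Let $W$ be an open neighborhood of $\operatorname{supp}h$. For every lift $x$ of $h_0$, there is a lift $y$ of $h_1$ with $y\cong x$ outside some closed set $D\subset T$ contained in $W$.*

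*Proof.* By the tube lemma,
$$V=\{z\in W: h(\{z\}\times I)\subset G\}$$
is an open neighborhood of $\operatorname{supp}h$. Since $G$ is good, there are a lift $K$ of $h|_{V\times I}$ and a vertical homotopy $H$ from $x|_V$ to $K_0$. Choose a continuous $\varphi:T\to[0,4]$ equal to $0$ outside $V$ and to $4$ on $\operatorname{supp}h$. Define
$$
y(z)=\begin{cases}
x(z) & \text{on } \{\varphi<1\},\\
H\big(z,[\varphi(z)-1]\big) & \text{on } \{0<\varphi<3\},\\
K\big(z,[\varphi(z)-3]\big) & \text{on } \{\varphi>2\}.
\end{cases}
$$
Each line denotes the composite of $x$, $H$ or $K$ with the indicated continuous map.

The three open sets cover $T$, and the first and third are disjoint. On $\{0<\varphi<1\}$ the two formulas give $x\cong H_0$. On $\{2<\varphi<3\}$ they give $H_1\cong K_0$. There is no triple overlap, so the stack axiom glues the pieces to a morphism $y:T\to\mathcal E$.

If $z\in\operatorname{supp}h$, then $\varphi(z)=4$, so $qy(z)=qK(z,1)=h_1(z)$. Otherwise $h(z,-)$ is constant, and each applicable formula lies over $h_1(z)$. Hence $y$ lifts $h_1$. Take $D=\{\varphi\ge1\}$. ∎

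**Lemma 2.** *Suppose that $B$ is covered by good open sets. Let $T$ be paracompact, $h:T\times I\to B$ a homotopy, and $S\subset T$ a closed set disjoint from $\operatorname{supp}h$. For every lift $x$ of $h_0$, there is a lift $y$ of $h_1$ with $y|_S\cong x|_S$.*

*Proof.* By the Lebesgue number and tube lemmas, each point of $T$ has an open neighborhood $U$ and an integer $n\geq1$ such that each of the sets
$$h\big(U\times[\tfrac{k-1}{n},\tfrac kn]\big),\qquad 1\le k\le n,$$
lies in a good open set. Choose a locally finite cover $(U_j)_{j<\lambda}$ by such sets, indexed by an ordinal $\lambda$, and a partition of unity $(\rho_j)$ with $\operatorname{supp}\rho_j\subset U_j$. For $j\le\lambda$ put
$$\sigma_j=\sum_{i<j}\rho_i,\qquad h^j(z)=h(z,\sigma_j(z)).$$
Then $h^0=h_0$ and $h^\lambda=h_1$. We construct lifts $x_j$ of $h^j$, starting with $x_0=x$.

*From $j$ to $j+1$.* Let $n$ be the integer belonging to $U_j$, and put
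$$\tau_k=\max\big(\sigma_j,\min(\tfrac kn,\sigma_{j+1})\big),\qquad 0\le k\le n .$$
These functions increase from $\tau_0=\sigma_j$ to $\tau_n=\sigma_{j+1}$. So the $n$ homotopies
$$(z,s)\longmapsto h\big(z,(1-s)\tau_{k-1}(z)+s\tau_k(z)\big),\qquad 1\le k\le n,$$
lead successively from $h^j$ to $h^{j+1}$.

If $\tau_{k-1}(z)\neq\tau_k(z)$, then $\tau_{k-1}(z)<\sigma_{j+1}(z)$ and $\tau_k(z)>\sigma_j(z)$. Consequently
$$z\in\operatorname{supp}\rho_j\quad\text{and}\quad \tfrac{k-1}{n}\le\tau_{k-1}(z)\le\tau_k(z)\le\tfrac kn .$$
These are closed conditions, so they hold on the support of the $k$th homotopy. That support also lies in $\operatorname{supp}h$, so it misses $S$. Lemma 1 therefore applies to each of the $n$ homotopies in turn, with $W=U_j\setminus S$. We obtain a lift $x_{j+1}$ of $h^{j+1}$ and an isomorphism $x_j\cong x_{j+1}$ outside a closed set $D_j\subset U_j\setminus S$.

If $T$ is compact, we may take $\lambda$ finite, and $y=x_\lambda$ finishes the proof. This case suffices for [N2, Theorem 1.1].

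*Infinite covers.* For $i\le j$ put
$$O_{ij}=T\setminus\bigcup_{i\le l<j}D_l ,$$
which is open by local finiteness. Along with the lifts, we construct isomorphisms $\theta_{ij}:x_i\to x_j$ over $O_{ij}$ such that $\theta_{ii}=\mathrm{id}$ and $\theta_{jm}\circ\theta_{ij}=\theta_{im}$ over $O_{im}$ for $i\le j\le m$. At a successor ordinal, compose with the isomorphism just obtained.

At a limit ordinal $m$, the sets $O_{im}$ with $i<m$ increase with $i$. They cover $T$, because each point lies in only finitely many $D_l$. The objects $x_i|_{O_{im}}$ and the isomorphisms $\theta_{ij}$ form a descent datum, which glues to give $x_m$ and the $\theta_{im}$. For each $z$, all sufficiently large $i<m$ satisfy $z\in O_{im}$ and $\sigma_i(z)=\sigma_m(z)$. Hence $x_m$ lifts $h^m$.

Finally, $S\subset O_{0\lambda}$, so $y=x_\lambda$ is as required. ∎

## 4. Proof of Theorem A

Translate the lifting problem as in §2. We are given $q:\mathcal E\to B$ and a lift $x$ of $\iota:A\to B$. Put
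$$M=(B\times\{0\})\cup(A\times I),\qquad S=A\times\{1\},$$
and let $\pi:M\to B$ be the projection. As a closed subspace of $B\times I$, the space $M$ is paracompact.

It suffices to find **a lift $y$ of $\pi$ with $y|_S\cong x$**. Indeed, $y|_{B\times\{0\}}$ then lifts $\mathrm{id}_B$, and $y|_{A\times I}$ is a vertical homotopy between its restriction to $A$ and $x$.

### Case (a)

By §2, $B$ is covered by good open sets. Let $r:B\to A$ be a retraction, and let $d$ be a homotopy from $d_0=\iota r$ to $d_1=\mathrm{id}_B$ that fixes $A$. The homotopy $h_s=d_s\pi$ on $M$ has support in $B\times\{0\}$, which misses $S$. The map $h_0$ has the lift $xr\pi$, which restricts to $x$ on $S$. Since $h_1=\pi$, Lemma 2 gives $y$. ∎

### Case (b)

Each open set $G$ of the cover in §2 has the following property:

$(*)$ *Every map $V\to G$ has a lift, and any two of its lifts are vertically homotopic.*

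Existence is the WLLP for the cofibration $\emptyset\to V$. Given two lifts $v,v'$, the WLLP for $V\times\{0,1\}\to V\times I$ gives a vertical homotopy $L$ with $v\sim L_0\sim L_1\sim v'$. It remains to see that $\sim$ is transitive. If $H,H'$ are vertical homotopies with $H_1\cong H'_0$, glue $H(z,[3t])$ on $\{t<2/3\}$ to $H'(z,[3t-2])$ on $\{t>1/3\}$. This proves $(*)$.

Property $(*)$ implies goodness: any lift $K$ of the given homotopy will do.

We now add a height coordinate and require a lift only at positive height. Define a stack $\mathcal E^+\to B\times I$ by declaring that
$$\text{a lift of }(b,u):T\to B\times I\text{ to }\mathcal E^+\quad\text{is}\quad\text{a lift of }b|_{\{u>0\}}\text{ to }\mathcal E,$$
with isomorphisms and pullbacks taken in $\mathcal E$. This is a stack, because continuous maps glue and an open cover of $T$ restricts to an open cover of $\{u>0\}$.

A vertical homotopy in $\mathcal E^+$ is just a vertical homotopy in $\mathcal E$ over $\{u>0\}$. Hence each $G\times I$ satisfies $(*)$ for $\mathcal E^+$, and $B\times I$ is covered by good open sets.

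Apply Lemma 2 to $\mathcal E^+$ and the homotopy
$$h_s:M\to B\times I,\qquad h_s(b,t)=\big(b,\min(1,2t+s)\big).$$
Its support lies in $\{t\le1/2\}$, which misses $S$. The height of $h_0$ is positive exactly on $A\times(0,1]$, so $x\circ\mathrm{pr}_A$ defines a lift of $h_0$ to $\mathcal E^+$. The lemma gives a lift of $h_1=(\pi,1)$ to $\mathcal E^+$ that is isomorphic to $x$ on $S$. The height of $h_1$ is positive everywhere, so this is a lift $y$ of $\pi$ to $\mathcal E$ with $y|_S\cong x$. ∎

This proves Theorem A, and with it both forms of Noohi's theorem.

## 5. Proof of Theorem B

Let $p$ be locally a weak Serre fibration. Consider a lifting problem for $A\times\{0\}\subset B=A\times I$, where $A$ is a finite CW complex. The open sets $G$ from §2 now satisfy the definition of goodness for finite CW complexes $V$.

Suppose first that $A$ is a finite polyhedron. Then so is $M$. The proof of Theorem A(a) uses goodness only in Lemma 1, with $T=M$, to obtain $H$ and $K$ over an open neighborhood $V$ of the compact set $\operatorname{supp}h$. In a sufficiently fine triangulation of $M$, the union $P$ of the closed simplices meeting $\operatorname{supp}h$ satisfies
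$$\operatorname{supp}h\subset\operatorname{int}P\subset P\subset V .$$
Obtain $H$ and $K$ over the finite complex $P$, and replace $V$ by $\operatorname{int}P$. The rest of the proof is unchanged.

Every finite CW complex $A$ is a retract of a finite polyhedron $Q$ [Ha, Corollaries A.8 and A.10]. Choose $e:A\to Q$ and $r:Q\to A$ with $re=\mathrm{id}_A$. Pull the lifting problem back along $r$ and $r\times\mathrm{id}_I$, and solve it over $Q$. Pulling the solution back along $e$ and $e\times\mathrm{id}_I$ solves the original problem. ∎
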